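# Flavour-changing emission of anomalous light vectors beyond the Wess–Zumino limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare meson decays strongly constrain a light vector $X$ coupled to an anomalous Standard Model (SM) current, such as baryon number. Existing bounds compute these decays from Wess–Zumino terms alone. We derive the complete two-loop $d_i\to d_jX$ amplitude for anomaly-cancelling fermions of arbitrary mass, electroweak representation and Higgs-induced mixing. It contains a further term of the same loop order, set by the Higgs Yukawa couplings of the new fermions, which grows logarithmically with their mass instead of decoupling. In the minimal completion, a unit Yukawa coupling can raise the $K\to\pi X$ rate by a factor above 30, and move the bound on $m_X/g_X$ from about 5 TeV to above 30 TeV. Other values of the couplings cancel the top-quark amplitude. Without these couplings, we show that the bounds of this completion extend down to fermion masses of 90 GeV, weakening by at most a factor of 1.7.

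---

***Introduction:*** Gauging baryon or lepton number requires new electroweak-charged fermions, called anomalons, to cancel the mixed anomalies. Dror, Lasenby and Pospelov [1,2] showed that heavy anomalons leave behind Wess–Zumino (WZ) interactions, which enhance the emission of a longitudinal $X$. Their strongest constraints come from flavour changing neutral currents (FCNCs), obtained by closing the $XWW$ vertex into a loop, as for an axion-like particle [3].

Later work has refined the $XWW$ vertex but kept this prescription. Di Luzio, Nardecchia and Toni [4] computed the WZ coefficients when the Higgs supplies part of the anomalon mass, and rescaled the FCNC amplitude accordingly. The purely chiral limit is now strongly constrained [5]. The recent survey [6] again uses the WZ amplitude, for anomalon masses from a few hundred GeV to a few TeV. Exact anomalon mass dependence has been studied for the one-loop decay $Z\to\gamma X$ [7].

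Separately, it is known that $X$–$Z$ mass mixing induces logarithmically divergent FCNCs, and that heavy fermion loops can generate such mixing [8]. The same logarithm appears for axion-like particles [9] and for the Majoron [10]. To our knowledge, this effect has not been included for anomalous vectors.

In this Letter, we compute the whole leading-order FCNC amplitude in the UV theory. The result, equation (14), is finite and needs no separation between the anomalon masses and the weak scale. It shows that small electroweak-breaking anomalon masses, although enough to protect the WZ coefficient, do not protect the meson decay rates.

***Anomalous amplitudes:*** Let $X$ couple to any combination of baryon and lepton family numbers, through $\mathcal L\supset \mathcal X_\mu J^\mu$ with $\mathcal X_\mu\equiv g_XX_\mu$. The anomaly coefficient $\mathcal A$ is half the sum of the $X$ charges of the SM doublets, so $\mathcal A=3/2$ for baryon number.

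We assume a single, $X$-neutral Higgs doublet, with $v=246$ GeV. The anomalons have arbitrary SM-preserving masses and arbitrary renormalisable Higgs couplings, but do not mix with SM fermions. We work to first order in $g_X$, and neglect $m_X$ and the external quark masses and momenta relative to the weak scale. We can then treat $\mathcal X$ as constant.

Collect all fermions, SM and new, into Dirac mass eigenstates with masses $m_a$. Their interactions are

$$\mathcal L\supset\bar\psi\gamma^\mu\Big[\mathcal X_\mu\,q+\frac g{\sqrt2}\big(W^+_\mu T+W^-_\mu T^\dagger\big)\Big]\psi ,\tag{1}$$

where $q=q_LP_L+q_RP_R$ and $T=T_LP_L+T_RP_R$ are matrices obeying $[q,T]=0$ and $[T,T^\dagger]=2T^3$. If there are Majorana states, one lists each Dirac field together with its conjugate and halves all traces.

The fermion triangle gives a vertex $W^-_\mu\Gamma^{\mu\nu}(k)W^+_\nu$. With $S(p)=(\not p-m)^{-1}$,

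$$i\Gamma^{\mu\nu}=\frac{g^2}2\int\!\frac{d^dp}{(2\pi)^d}\,{\rm Tr}\big[\gamma^\mu T^\dagger S(p)\not{\!\mathcal X}q\,S(p)\gamma^\nu T\,S(p-k)\big]+(T\leftrightarrow T^\dagger,\ \mu\leftrightarrow\nu,\ k\to-k).\tag{2}$$

To fix the sign of the parity-odd part, we define $U$ and $E$ by

$${\rm Tr}[\gamma^\mu\!\not u\,\gamma^\nu\!\not w\,P_R]=2(U+E)^{\mu\nu}(u,w),\qquad U^{\mu\nu}=u^\mu w^\nu+w^\mu u^\nu-g^{\mu\nu}u\cdot w ,$$

so that $E$ is the $\epsilon$-tensor term. Let $Q^2=-k^2$, let $\pi_\perp$ and $\pi_\parallel$ project transverse and parallel to $k$, and write $\mathcal X_\perp=\pi_\perp\mathcal X$. Then

$$\Gamma^{\mu\nu}=(k\cdot\mathcal X)\big(\Gamma_\perp\pi_\perp^{\mu\nu}+\Gamma_\parallel\pi_\parallel^{\mu\nu}\big)+\Gamma_\times\big(k^\mu\mathcal X_\perp^\nu+\mathcal X_\perp^\mu k^\nu\big)+\Gamma_\epsilon E^{\mu\nu}(\mathcal X,k).\tag{3}$$

We have omitted a term proportional to $k^\mu\mathcal X^\nu-\mathcal X^\mu k^\nu$, which gives zero when contracted with the quark line below.

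Up to $L\leftrightarrow R$, the trace in (2) contains three combinations of couplings,

$$\begin{aligned}K_0&=(T_L^\dagger)_{ca}(q_L)_{ab}(T_L)_{bc},\\ K_1&=m_am_b\,(T_L^\dagger)_{ca}(q_R)_{ab}(T_L)_{bc},\\ K_2&=2m_am_c\,{\rm Re}\big[(T_R^\dagger)_{ca}(q_L)_{ab}(T_L)_{bc}\big].\end{aligned}$$

They multiply, respectively,

$$2(U+E)\big(2(p\cdot\mathcal X)p-p^2\mathcal X,\;p-k\big),\qquad 2(U+E)(\mathcal X,p-k),\qquad 2\big[g^{\mu\nu}p\cdot\mathcal X+E(\mathcal X,p)\big].$$

Introduce Feynman parameters with $z_a+z_b+z=1$, and shift $p=l+zk$. Define

$$\Delta=z_am_a^2+z_bm_b^2+zm_c^2+z(1-z)Q^2,\qquad \zeta=z^2(1-z)Q^2/\Delta .$$

In units of $i/16\pi^2$, the $l$ integral replaces $1\to-1/\Delta$ and $l^\alpha l^\beta\to-\frac12g^{\alpha\beta}\ln\Delta$, up to a mass-independent constant. Projecting onto (3) gives the integrands

$$\begin{aligned}\gamma_\perp&=K_0\big[(1+z)\ln\Delta+\zeta\big]-\big[(1-z)K_1+zK_2\big]/\Delta,\\ \gamma_\times&=K_0\big[-(1-z)\ln\Delta+\zeta\big]+(1-z)K_1/\Delta,\\ \gamma_\parallel&=K_0\big[-(1-3z)\ln\Delta-\zeta\big]+\big[(1-z)K_1-zK_2\big]/\Delta,\\ \gamma_\epsilon&=K_0\big[-(1-3z)\ln\Delta+\zeta\big]+\big[(1-z)K_1-zK_2\big]/\Delta .\end{aligned}\tag{4}$$

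Let $\mathsf P$ exchange $L\leftrightarrow R$, and let $\mathsf C$ exchange $T\leftrightarrow T^\dagger$. The form factors are

$$\Gamma_n(Q^2)=\frac{g^2}{16\pi^2}(1\pm\mathsf P)(1\mp\mathsf C)\sum_{abc}\int_{z_a+z_b\le1}\!\!dz_a\,dz_b\;\gamma_n ,\tag{5}$$

with the upper signs for $n=\perp,\times,\parallel$ and the lower signs for $n=\epsilon$.

All mass-independent terms cancel in the sum, including divergences and routing ambiguities. In the parity-even form factors they are proportional to ${\rm Tr}\,qT^3=0$, and in $\Gamma_\epsilon$ to the total anomaly. Each $\Gamma_n$ therefore falls as $1/Q^2$, up to logarithms.

The same fermions induce a mass mixing $\frac12\kappa v^2\,\mathcal X\cdot(gW^3-g'B)$. The zero-momentum two-point function of $q$ and $T^3$ gives

$$\kappa=-\frac{1+\mathsf P}{4\pi^2v^2}\sum_{ab}\int_0^1\!dz\,(q_L)_{ab}\big[D_{ab}(T^3_L)_{ba}-m_am_b(T^3_R)_{ba}\big]\ln D_{ab},\tag{6}$$

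where $D_{ab}=zm_a^2+(1-z)m_b^2$. Its divergence is proportional to ${\rm Re\,Tr}[(q_Lm-mq_R)^\dagger(T_L^3m-mT_R^3)]$. The first factor contains only the $SU(2)_L$-singlet masses and the second only the doublet ones, so this trace vanishes.

***Low-energy theory and UV completions:*** Three special cases connect (5) with earlier results, and also serve as checks.

First, suppose that the masses conserve $X$ charge, as they do for SM fermions. Then $q_L=q_R$ is diagonal, and $K_1=m_a^2K_0$. We integrate by parts, using $m_a^2+z^2Q^2=\Delta-z\,\partial_z\Delta$. The coefficients of $K_0$ in the four integrals of (4) become

$$4j_1+2j_2-\tfrac13,\qquad \tfrac13-2j_1,\qquad \tfrac13-2j_2,\qquad \tfrac13 ,$$

where $j_1=\int_0^1 dz\,z(1-z)\ln\Delta$ and $j_2=\int_0^1 dz\,z^2(1-z)^2Q^2/\Delta$. These, and the $K_2$ integral, are symmetric under $m_a\leftrightarrow m_c$. The even form factors thus vanish, as does $\kappa$, and only a constant remains in $\Gamma_\epsilon$. The SM fermions contribute $g^2\mathcal A/12\pi^2$. If the anomalon masses also conserve $X$, the total is zero.

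Second, suppose that the anomalon masses have a custodial symmetry commuting with $q$. A rotation by $\pi$ then exchanges $T\leftrightarrow T^\dagger$ and reverses $T^3$, so only $\Gamma_\epsilon$ survives. This includes anomalons with no Higgs couplings. For such a multiplet $n$, of mass $M_n$, the same integration by parts gives

$$\frac{g^2}{4\pi^2}(q_L-q_R)_{nn}\,{\rm Tr}_n(T^3)^2\,\Big(\frac13-\omega_n\Big),\qquad \omega_n=\int_0^1\!\frac{dz\,M_n^2}{M_n^2+z(1-z)Q^2}.$$

Adding the SM constant,

$$\Gamma_\epsilon=\frac{g^2\mathcal A}{4\pi^2}\sum_nr_n\,\omega_n ,\qquad\sum_nr_n=1,\tag{7}$$

where $r_n$ is the fraction of the anomaly cancelled by multiplet $n$. For $M_n\to\infty$, this is the WZ vertex of [1].

Third, take the degenerate custodial model of [4], whose mass matrix is $Me^{i\theta\sigma_1}$. After dropping a common vectorial charge, the sums of $K_0$, $K_1$ and $K_2$ are $-\mathcal A$, $\mathcal AM^2\cos2\theta$ and $-2\mathcal AM^2\cos^2\theta$, and they change sign under $\mathsf P$. Equation (5) gives $\Gamma_\epsilon=(g^2\mathcal A/4\pi^2)\,\omega\cos^2\theta$. Its heavy limit has the $\theta$ dependence found in [4].

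***Axion-like behaviour:*** For general Higgs couplings, the even form factors are of order $v^2/M^2$ when the anomalons have a large mass $M$. This does not make all of them negligible, because $\Gamma_\parallel$ multiplies two longitudinal $W$ propagators.

To see what survives, let $S$ now include the background $\mathcal X$, and let $\bar T$ be $T$ with $P_L\leftrightarrow P_R$. Since $[q,T]=0$,

$$\not k\,T=S^{-1}(p+k)\,T-\bar T\,S^{-1}(p)+(mT-\bar Tm).$$

The last term, multiplied by $g/\sqrt2m_W$, is the Yukawa vertex of the charged Goldstone boson. We apply this identity at both $W$ vertices of the fermion loop. The cancelled propagators leave a $T^3$ tadpole, which is the mixing (6), and scalar tadpoles, which have no term linear in $\mathcal X$. It follows that

$$C(Q^2)\equiv-\kappa-\frac{Q^2\,\Gamma_\parallel(Q^2)}{2m_W^2}\tag{8}$$

is the $X$ charge form factor of the charged Goldstone boson. That is, the fermion loop adds $2(k\cdot\mathcal X)\,C$ to its inverse propagator.

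The Yukawa couplings conserve $X$. If the masses are set to zero, $\mathcal X$ can therefore be removed from the Goldstone self-energy by shifting the loop momentum. Hence $C$ falls as $1/Q^2$, up to logarithms, and this holds in $d$ dimensions. At the other end, $C(0)=-\kappa$.

For heavy anomalons, $C$ can be computed at $v=0$. Consider the minimal completion used in [1,11], which is also a benchmark of [6]. It has a Dirac doublet $\Psi$ of hypercharge $-1/2$ and a Dirac singlet $\chi$ of hypercharge $-1$. The $SU(2)^2X$, $Y^2X$ and $YX^2$ anomalies cancel only if

$$q_{\Psi_L}=q_{\chi_R},\qquad q_{\Psi_R}=q_{\chi_L}=q_{\Psi_L}+2\mathcal A .$$

The gauge symmetries thus always allow

$$-\mathcal L\supset y_1\bar\Psi_LH\chi_R+y_2\bar\Psi_RH\chi_L+{\rm h.c.}\tag{9}$$

In the $|y_1|^2$ term of the Higgs self-energy, we shift the loop momentum to remove the common charge of $\Psi_L$ and $\chi_R$. Each propagator then becomes

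$$\frac{\not p}{p^2-m^2}-\frac{2\mathcal A\,m^2\not{\!\mathcal X}}{(p^2-m^2)^2}.$$

The $|y_2|^2$ term is the same with $\mathcal A\to-\mathcal A$. The $y_1y_2^*$ term depends only on the vectorial charges, which are equal and can be shifted away. One Feynman parameter gives

$$C(Q^2)=\frac{\mathcal A\,\delta}{8\pi^2}\int_0^1\!dz\,\frac{z^2m_\Psi^2-(1-z)^2m_\chi^2}{zm_\Psi^2+(1-z)m_\chi^2+z(1-z)Q^2},\qquad\delta\equiv|y_1|^2-|y_2|^2 .\tag{10}$$

In particular, with $r=m_\chi^2/m_\Psi^2$,

$$\kappa=-\frac{\mathcal A\,\delta}{8\pi^2}\,\eta,\qquad\eta=\frac{1-r^2+2r\ln r}{2(1-r)^2}.\tag{11}$$

This depends only on the ratio of the masses, so it does not decouple.

As a check, take $m_\chi=y_2=0$ and expand the mass-basis expressions (5) and (6) to order $v^2$. They give $\kappa=-\mathcal A|y_1|^2/16\pi^2$ and $\Gamma_\parallel(0)=g^2\mathcal A|y_1|^2v^2/96\pi^2m_\Psi^2$. Inserted in (8), these reproduce the first two terms of (10) in powers of $Q^2$.

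***FCNCs:*** We now compute the coefficient in $\mathcal L\supset g_{Xd_id_j}X_\mu\bar d_j\gamma^\mu P_Ld_i$, using unitary gauge and dimensional regularisation.

Emission from the open quark line gives no contribution, since a constant $\mathcal X$ coupled to baryon number only shifts the momentum of that line. Singlet scalars could enter at two loops only through the Higgs boson propagator, where a term linear in $k\cdot\mathcal X$ is forbidden by Bose symmetry. So $X$ must attach to a closed fermion loop.

At two loops, this loop is joined to the rest of the diagram either by two $W$ bosons or by one neutral boson. Photon and Higgs mixing vanish at zero momentum. This leaves exactly the vertex (3) and the mixing (6).

The mixing sources a constant $Z$ field. Adding a pure-gauge photon field turns it into $W^3=0$, $g'B=2\kappa\mathcal X$, which gives each fermion an extra $X$ charge $2\kappa Y$. After subtracting a multiple of baryon number, the left-handed quarks are neutral and $u_R,c_R,t_R$ have charge $\kappa$.

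The effective vertex is then the term linear in $\mathcal X$ in

$$-\frac{g^2}{32\pi^2}\sum_{\alpha=u,c,t}V_{\alpha i}V^*_{\alpha j}\int\!Q^2dQ^2\,\Big\langle\gamma_\nu S_\alpha(k)\gamma_\mu\,(\mathcal D+\mathcal D\Gamma\mathcal D)^{\mu\nu}\Big\rangle P_L .\tag{12}$$

Here the brackets denote an angular average, and $\mathcal D=-\pi_\perp/(Q^2+m_W^2)-\pi_\parallel/m_W^2$. With $x_\alpha=m_\alpha^2/m_W^2$, we write

$$g_{Xd_id_j}=g_X\sum_\alpha V_{\alpha i}V_{\alpha j}^*\,\frac{g^2x_\alpha}{32\pi^2}\,I_\alpha .\tag{13}$$

*Mixing term.* The charge $\kappa$ replaces $S_\alpha$ by $-\kappa m_\alpha^2\not{\!\mathcal X}/(Q^2+m_\alpha^2)^2$. Contracting $\gamma_\nu\not{\!\mathcal X}\gamma_\mu$ with $\pi_\perp$ and $\pi_\parallel$ gives $-\frac32\not{\!\mathcal X}$ and $(2/d-1)\not{\!\mathcal X}$ on average. The contribution to $I_\alpha$ is

$$-\frac32\kappa\,h(x_\alpha)+\kappa\Big(1-\frac2d\Big)\int\!\frac{Q^2dQ^2}{(Q^2+m_\alpha^2)^2},$$

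where

$$h(x)=-\int_0^\infty\!\frac{u\,du}{(u+x)^2(u+1)}=\frac{1-x+\ln x}{(1-x)^2}.$$

*Triangle term.* CKM unitarity lets us replace $S_\alpha$ by $\not k\,m_\alpha^2/[Q^2(Q^2+m_\alpha^2)]$. The parity-odd structure is contracted using the Fierz identity

$$E^{\mu\nu}(\mathcal X,k)\,\gamma_\nu\not k\gamma_\mu P_L=2\big[k^2\not{\!\mathcal X}-(k\cdot\mathcal X)\not k\big]P_L .$$

After averaging, the structures multiplying $\Gamma_\perp,\Gamma_\times,\Gamma_\parallel,\Gamma_\epsilon$ give $Q^2\not{\!\mathcal X}$ times $\frac34,-\frac32,-\frac1d,-\frac32$. Only the $\Gamma_\parallel$ integral diverges. By (8), it contributes

$$-\frac2d\int\!dQ^2\,\frac{\kappa+C}{Q^2+m_\alpha^2}.$$

*Sum.* Set $d=4-2\varepsilon$ and $J=\int dQ^2\,(Q^2)^{-\varepsilon}/(Q^2+m_\alpha^2)=1/\varepsilon+O(1)$. The two divergent integrals proportional to $\kappa$ add up to

$$\kappa\Big[\Big(1-\frac2d\Big)(J-1)-\frac2dJ\Big]\;\longrightarrow\;-\kappa .$$

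All remaining integrals converge, and we obtain

$$\boxed{\begin{aligned}I_\alpha={}&-\kappa\Big[1+\frac32h(x_\alpha)\Big]\\&+\int_0^\infty\!\frac{dQ^2}{Q^2+m_\alpha^2}\bigg[\frac{3m_W^2Q^2\,(2\Gamma_\epsilon-\Gamma_\perp)}{4(Q^2+m_W^2)^2}+\frac{3Q^2\,\Gamma_\times}{2(Q^2+m_W^2)}-\frac C2\bigg].\end{aligned}}\tag{14}$$

Together with (5), (6) and (8), this is the complete two-loop amplitude, exact in the anomalon masses and mixings.

Keeping only the constant $\Gamma_\epsilon=g^2\mathcal A/4\pi^2$ gives

$$g^{\rm WZ}_{Xd_id_j}=\frac{3g^4\mathcal A\,g_X}{(16\pi^2)^2}\sum_\alpha V_{\alpha i}V^*_{\alpha j}F(x_\alpha),\tag{15}$$

$$F(x)=\int_0^\infty\!\frac{x\,u\,du}{(u+x)(u+1)^2}=\frac{x(1-x+x\ln x)}{(1-x)^2}.$$

This is the result of [1], up to the sign convention for $X$. We denote by $R$ the ratio of the full top-quark term to the one in (15).

*Light anomalons without Higgs couplings.* Inserting (7) in (14) and taking partial fractions,

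$$R=\sum_nr_n\int_0^1\!dz\;G\Big(\frac{M_n^2}{z(1-z)m_W^2}\Big),\qquad G(\rho)=\frac{\rho F(x_t)-x_tF(\rho)}{(\rho-x_t)F(x_t)}.\tag{16}$$

The integrand of $\omega_n$ is convex in $z(1-z)$, whose mean is $1/6$, and the weight of $\Gamma_\epsilon$ in (14) is positive. If all $r_n\ge0$, as in the minimal completion, Jensen's inequality gives

$$G(6M^2/m_W^2)\le R\le1,\tag{17}$$

where $M$ is the smallest of the $M_n$.

*Heavy anomalons with Higgs couplings.* Now let $m_\Psi,m_\chi\gg m_t,|y_{1,2}|v$. Up to power corrections, $\Gamma_\perp$ and $\Gamma_\times$ drop out of (14), and $\Gamma_\epsilon$ takes its WZ value. Define

$$s(z)=\frac{m_\Psi^2}{1-z}+\frac{m_\chi^2}z .$$

At $Q^2=0$, the integrand of (10) equals $2z-1+(m_\Psi^2-m_\chi^2)/s$. The $Q^2$ integral in (14) multiplies it by $\ln(s/m_t^2)$. An integration by parts gives

$$\int_0^1dz\,(2z-1)\ln s=(m_\Psi^2-m_\chi^2)\int_0^1\frac{dz}s=\eta .$$

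Therefore

$$R=1-\frac{x_t\,\delta}{6g^2F(x_t)}\,(m_\Psi^2-m_\chi^2)\int_0^1\!\frac{dz}s\Big[\ln\frac s{m_t^2}-1-3h(x_t)\Big].\tag{18}$$

The logarithm and the function $h$ have the form found for a generic mass mixing in [8,9]. Here the coefficient, the cutoff and the constant are all fixed by the anomalon sector.

The second term of (18) has no relative loop factor and no suppression by $v^2/m_\Psi^2$. It is absent when $|y_1|=|y_2|$ or $m_\Psi=m_\chi$. The analogous terms also cancel in the custodial limit on which [4] concentrates.

***Experimental constraints:*** We take $m_t=163$ GeV, $m_W=80.4$ GeV and $g^2=0.426$, so that $F(x_t)=1.147$ and $h(x_t)=-0.175$.

Without Higgs couplings, (17) gives $R\ge0.59$, $0.89$ and $0.98$ for $M\ge90$ GeV, 300 GeV and 1 TeV. The first of these masses is the collider limit of [11]. Over the whole allowed mass range, the FCNC bounds on $g_X$ thus weaken by at most a factor of 1.7. This removes the assumption of scale separation made in [1].

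With Higgs couplings, $R-1$ has the sign of $-\delta\,(m_\Psi-m_\chi)$. Since $s\ge(m_\Psi+m_\chi)^2$, equation (18) implies

$$|R-1|\ge1.40\,|\delta\,\eta|\Big[\ln\frac{(m_\Psi+m_\chi)^2}{m_t^2}-0.48\Big].\tag{19}$$

Two examples are:

| $m_\Psi$ | $m_\chi$ | $\eta$ | lower bound on $\lvert R-1\rvert/\lvert\delta\rvert$ | rate relative to WZ, for $y_1=0$, $y_2=1$ |
|---|---|---|---|---|
| 3 TeV | 1 TeV | 0.316 | 2.6 | $>12$ |
| 10 TeV | 1 TeV | 0.463 | 5.1 | $>37$ |

The same factor $R^2$ multiplies the top-quark contribution to the rates of $K\to\pi X$ and $B\to K^{(*)}X$.

For $m_X\ll m_K$, the charged kaon width is $|g_{Xsd}|^2m_K^3(1-m_\pi^2/m_K^2)^3/64\pi m_X^2$ [2]. Keeping the top term, with $|V_{ts}V_{td}|=3.5\times10^{-4}$, we find for baryon number

$${\rm Br}(K^+\to\pi^+X)\simeq1.5\times10^{-9}\,R^2\Big(\frac{\rm TeV}{m_X/g_X}\Big)^2 .\tag{20}$$

NA62 has set mass-dependent limits on this decay for an invisible or long-lived $X$ [12]. For a representative limit of $5\times10^{-11}$,

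$$m_X/g_X\gtrsim5.5\,|R|\ {\rm TeV}.\tag{21}$$

The two examples in the table give about 20 TeV and 33 TeV, where the WZ amplitude alone gives 5.5 TeV.

The interference can also be destructive. For the first example with $y_2=0$, $R$ vanishes at some $|y_1|<0.63$. The electroweak-breaking mass is then below 110 GeV, so the WZ coefficient changes only at the percent level. Near this zero, the $B\to K^{(*)}X$ and $K_L\to\pi^0X$ bounds are largely lost. The $K^+$ decay retains charm-quark and long-distance contributions, which we have not evaluated; a similar pattern occurs in the two-doublet model of [8]. Thus the FCNC bounds are not fixed by the anomaly alone, even for very heavy anomalons.

These numbers are leading-order results. We have not resummed higher powers of $\ln(m_\Psi^2/m_t^2)$ from QCD and Yukawa running, which we expect to change the new term by tens of percent.

***Future searches:*** The decay $Z\to\gamma X$ arises at one loop, and $\kappa$ corrects it only at the next order. For heavy anomalons it therefore measures $\mathcal A\,g_X/m_X$, while meson decays measure $R\,\mathcal A\,g_X/m_X$. Observing both would probe the Higgs couplings of anomalons too heavy to produce.

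The mixing (11) also gives the longitudinal mode a pseudoscalar coupling to electrons, of size $|\kappa|m_eg_X/m_X$. For $m_X$ below about 10 keV, red giant cooling limits such a coupling to $1.6\times10^{-13}$ [13]. For the second example in the table, $|\kappa|\simeq9\times10^{-3}$, which requires $m_X/g_X\gtrsim3\times10^4$ TeV. Stellar cooling would then be a much stronger probe than meson decays.

***Conclusions:*** We have obtained the complete two-loop FCNC amplitude of a light vector coupled to an anomalous SM current. The result holds for any anomalon sector that couples to one Higgs doublet and does not mix with SM fermions. The WZ amplitude used so far is recovered when the anomalons are heavy and the Goldstone form factor $C$ vanishes. Finite anomalon masses reduce it by a bounded amount in the minimal completion. Generic Higgs couplings of order one instead give a larger contribution, which does not decouple and can strengthen the coupling bounds several-fold.

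---

**References**

[1] J. A. Dror, R. Lasenby and M. Pospelov, *New constraints on light vectors coupled to anomalous currents*, arXiv:1705.06726.

[2] J. A. Dror, R. Lasenby and M. Pospelov, *Dark forces coupled to non-conserved currents*, arXiv:1707.01503.

[3] E. Izaguirre, T. Lin and B. Shuve, Phys. Rev. Lett. 118, 111802 (2017), arXiv:1611.09355.

[4] L. Di Luzio, M. Nardecchia and C. Toni, *Light vectors coupled to anomalous currents with harmless Wess-Zumino terms*, arXiv:2204.05945.

[5] D. Barducci, L. Di Luzio, M. Nardecchia and C. Toni, *Closing in on new chiral leptons at the LHC*, arXiv:2311.10130.

[6] L. Di Luzio, M. Nardecchia, S. Scacco and C. Toni, *A framework for missing-energy searches with anomalous light vectors*, arXiv:2603.04394.

[7] L. Michaels and F. Yu, *Probing new U(1) gauge symmetries via exotic Z → Z′γ decays*, arXiv:2010.00021.

[8] J. A. Dror, R. Lasenby and M. Pospelov, *Light vectors coupled to bosonic currents*, arXiv:1811.00595.

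[9] M. Bauer, M. Neubert, S. Renner, M. Schnubel and A. Thamm, arXiv:2012.12272 and arXiv:2110.10698.

[10] J. Heeck and H. H. Patel, *The Majoron at two loops*, arXiv:1909.02029.

[11] B. A. Dobrescu and C. Frugiuele, Phys. Rev. Lett. 113, 061801 (2014), arXiv:1404.3947.

[12] NA62 Collaboration, *Searches for hidden sectors using K⁺ → π⁺X decays*, arXiv:2507.17286.

[13] F. Capozzi and G. Raffelt, Phys. Rev. D 102, 083007 (2020), arXiv:2007.03694.
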